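\documentclass[letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem*{hypothesis}{Hypothesis (R)}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euA}{\mathfrak A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bF}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Ramification Catalogs]{On wild ramification in extensions with
arbitrary Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the catalog of ramification breaks of the totally
ramified $G$-extensions of $p$-adic fields, for an arbitrary finite
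group $G$ and all absolute ramification indices $e$ at once. We prove
that the catalog, and the mean number of extensions belonging to each
entry, are governed by the valuations of finitely many polynomials
over $\bF_q[[t]]$ that do not depend on $e$. Conversely, the
valuations of any such polynomials can be read off from the catalog of
a group of class two. Under the hypothesis of embedded resolution in
characteristic $p$, we deduce that every catalog is given by a
computable finite list of linear inequalities and congruences, and
that its counting series is rational.
\end{abstract}

\maketitle

\section{Introduction}
It is an old problem to decide which filtrations of a finite group
occur as ramification filtrations. The known answers share a shape:
finitely many cases, each described by linear inequalities and
congruences in the breaks and the absolute ramification index. Elder
and Hooper found an answer of this shape for quaternion extensions of
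dyadic fields containing $\sqrt{-1}$, with a view to the Hasse-Arf
Theorem and to Galois module structure \cite{EH}. Such catalogs have
come from computations special to the group at hand. Here we treat all
groups together, by moving the whole problem to characteristic $p$.

\subsection{Notation}
Fix a prime $p$, and let $k=\bF_q$ have characteristic $p$. Let $W$ be
the ring of Witt vectors of $k$, with fraction field $T$. Let
$A=k[[t]]$, with valuation $v$. A local field $K$ has ring of integers
$\euO_K$, prime element $\pi_K$ and normalized valuation $v_K$. A {\em
base field} is a finite totally ramified extension $K/T$; its degree
is $e=v_K(p)$. Compact groups carry the Haar measure of total volume
one, and $0\in\bN$.

Let $G$ be a group of order $n>1$. By a {\em $G$-extension} of $K$ we
mean a totally ramified Galois extension $N/K$, inside a fixed
separable closure, together with an isomorphism $G\cong\Gal(N/K)$. Its
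ramification filtration is recorded by the {\em break function}
$$b(\sigma)=v_N(\sigma\pi_N/\pi_N-1),\qquad \sigma\in G\setminus\{1\}.$$
Put $|b|=\sum_{\sigma\neq1}b(\sigma)$. The different of $N/K$ has
exponent $|b|+n-1$, and the upper breaks are the numbers
$\varphi(b(\sigma))$, where
\begin{equation}\label{herbrand}
\varphi(y)=\frac1n\Bigl(y+\sum_{\sigma\neq1}\min\{b(\sigma),y\}\Bigr)
\end{equation}
is the Herbrand function \cite[Ch.~IV]{Se}.

A subset of $\bN^r$ is {\em semilinear} if it is a finite union of
sets, each defined by finitely many linear inequalities and
congruences with integer coefficients. A function, possibly partial,
is semilinear if its graph is.

\begin{question}
For a given group $G$, do the pairs $(e,b)$ that come from
$G$-extensions of base fields form a semilinear set?
\end{question}

\subsection{On Known Catalogs}
Over $p$-adic fields, cyclic groups were treated by Wyman, Maus and
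Miki \cite{Wy,Ma,Mi}, elementary abelian groups by Capuano and Del
Corso \cite{CD}, and the quaternion group by Fontaine \cite{Fo} and in
\cite{EH}. Over $k((t))$ more is known; see for instance
\cite{OP,We}. For an arbitrary $p$-group, Elder and Keating realize
rapidly increasing sequences of breaks in characteristic $p$
\cite{EK2}. Rationality of the series that count extensions of
$k((t))$ is asked for by Yasuda, who notes its connection with
resolution of singularities \cite{Ya}. It is known for special groups,
as in \cite{KM}.

The usual bridge between the two characteristics is a theorem of
Deligne \cite{De}. For a base field $K$ of degree $e$, the absolute
Galois groups of $K$ and $k((t))$ become isomorphic as filtered groups
after dividing by the $e$th upper ramification group. This reaches
only extensions whose upper breaks are all less than $e$, and so
misses the stable part of the catalog in \cite{EH}. The integration
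theory of Cluckers and Halupczok \cite{CH} allows any ramification,
but expresses its answers through counts over the rings
$\euO_K/p^m\pi_K\euO_K$, whose length grows with $e$. Our task is to
control these rings uniformly.

\subsection{Catalogs and valuation sets: Subsets of $\bN^r$}
The {\em catalog} $\cR_G$ is the set of pairs $(e,b)$ that come from a
$G$-extension of some base field. Let $\cF_G\subseteq\cR_G$ consist of
the pairs that come from an extension in which $\euO_N$ is free over
its associated order
$$\euA=\{\alpha\in K[G]:\alpha\euO_N\subseteq\euO_N\}.$$
Let $\cR_G^\flat$ be the set of break functions of the $G$-extensions
of $k((t))$.

To count extensions, give a base field $K$ of degree $e$ and different
exponent $d_K$ the mass $\mu(K)=q^{-(d_K-e+1)}/\#\Aut(K/T)$. By
Serre's formula \cite{Se2}, the isomorphism classes of degree $e$ have
total mass one. Summing over these classes, define the mean number
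$$\nu_G(e,b)=\sum_K\mu(K)\cdot\#\{\mbox{$G$-extensions of $K$ with
break function $b$}\}.$$
Define $\nu_G^{\rm free}(e,b)$ in the same way, counting only
extensions with $\euO_N$ free over $\euA$.

For a tuple $f=(f_1,\dots,f_r)$ of nonzero polynomials in
$\bF_p[t,X_1,\dots,X_M]$, write $v(f(a))=(v(f_1(a)),\dots,v(f_r(a)))$.
The {\em valuation set} of $f$ is
$$\cV(f)=\{v(f(a)):a\in A^M,\ f_1(a)\cdots f_r(a)\neq0\}\subseteq\bN^r.$$

Semilinear sets are effectively closed under Boolean operations and
projections \cite{GS}. Each is a finite disjoint union of sets
$c_0+\bN c_1+\dots+\bN c_h$ with $c_1,\dots,c_h$ linearly independent
\cite{ES}. We say that $\mathcal Y$ is {\em derived from} $\mathcal X$
if there is a semilinear set $\mathcal S$ with
$$\mathcal Y=\{y:(x,y)\in\mathcal S\mbox{ for some }x\in\mathcal X\}.$$
This relation is transitive, and a set derived from a semilinear set
is semilinear. For example, since $\varphi(y)\leq y$, Deligne's
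theorem shows that $\cR_G^\flat$ is derived from $\cR_G$:
\begin{equation}\label{deligne}
\cR_G^\flat=\{b:(e,b)\in\cR_G\mbox{ for some }e>\max b\}.
\end{equation}

\subsection{Statement of Main Results}
Our first result passes from characteristic $0$ to characteristic $p$
with no restriction on the breaks.

\begin{theorem}\label{transfer}
Let $G$ have order $n>1$, and put $m=2+2nv_p(n)$. From $p$ and $G$ one
can compute a tuple $f$ of nonzero polynomials in
$\bF_p[t,X_1,\dots,X_M]$ and a semilinear function $\psi$ such that,
for every $q$,
$$\cR_G=\psi(\cV(f)).$$
Moreover, for all $e\geq1$ and all $b$,
$$\vol\{a\in A^M:\psi(v(f(a)))=(e,b)\}
=\frac{(1-q^{-1})^2}{n}\,q^{-\ell(e,b)}\,\nu_G(e,b),$$
where $\ell(e,b)=e-1+|b|+(n-1)(mne-|b|-n+1)$. The same statements
hold, with another $f$ and $\psi$, for $\cF_G$ and $\nu_G^{\rm free}$.
\end{theorem}

There is a converse. Let $H_s$ be the group of block matrices
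$$\begin{pmatrix}I_s&\alpha&\gamma\\0&1&\alpha'\\0&0&I_s\end{pmatrix}$$
over $\bF_p$, where $\alpha$ is a column, $\alpha'$ is a row and
$\gamma$ is an $s\times s$ matrix. It is a $p$-group of class two.

\begin{theorem}\label{converse}
Every valuation set is derived from $\cR^\flat_{H_s}$ for some $s$. In
particular, the $p$-adic catalog of any finite group is derived from
the characteristic $p$ catalog of some $H_s$. For each $q$ the
following are equivalent.
\begin{enumerate}
\item $\cR_G$ is semilinear for every finite group $G$.
\item $\cR^\flat_{H_s}$ is semilinear for every $s$.
\item Every valuation set is semilinear.
\end{enumerate}
\end{theorem}

These two theorems are unconditional. They show that Question 1, asked
for all groups, is equivalent to a question about arbitrary
singularities in equal characteristic. We do not prove statement (3)
outright. It follows from embedded resolution, in this form.

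\begin{hypothesis}
For each $M$ and each nonzero $g\in\bF_p[t,X_1,\dots,X_M]$, there are
a smooth variety $Y$ over $\bF_p$ and a projective morphism
$Y\to\mathbb A^{M+1}$ that is an isomorphism over $\{g\neq0\}$, such
that the zero set of $g$ on $Y$ is a strict normal crossings divisor.
\end{hypothesis}

A principalization theorem that implies (R) has been announced by Tian
\cite{Ti}, and a formalized proof of resolution in positive
characteristic is reported in \cite[Remark 2]{PS}. We have verified
neither, so we keep (R) as a hypothesis. No resolution in mixed
characteristic is needed.

\begin{theorem}\label{main}
Assume {\rm(R)}, and let $G$ be any nontrivial finite group.
\begin{enumerate}
\item The sets $\cR_G$, $\cF_G$ and $\cR_G^\flat$ are semilinear, and
can be computed from $G$ and $q$. As $q$ runs over the powers of $p$,
only finitely many different sets occur.
\item For every semilinear set $\mathcal S$, the series
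$$\sum_{(e,b)\in\mathcal S}\nu_G(e,b)\,U^e\prod_{\sigma\neq1}U_\sigma^{b(\sigma)}$$
is a rational function. Its denominator is a product of factors
$1-q^{j}\mathbf U$, with $j\in\bZ$ and $\mathbf U$ a monomial. The
same is true for $\nu_G^{\rm free}$.
\end{enumerate}
\end{theorem}

Note that these results concern all base fields of degree $e$
together. Unlike the theorem of \cite{EH}, they do not say which
entries occur over a particular $K$.

\subsection{Hasse-Arf}
By \eqref{herbrand}, having an upper break that is not an integer is a
semilinear condition on $b$. Extensions with this property are studied
in \cite{Fo,EH,EK}. For an arbitrary group we obtain the following.

\begin{corollary}\label{HA}
Assume {\rm(R)}. The degrees $e$ for which some base field has a
$G$-extension with a nonintegral upper break form an eventually
periodic set. The mean number of such extensions satisfies, for large
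$e$, a linear recurrence with constant coefficients. Both statements
also hold for the $G$-extensions in which $\euO_N$ is free over $\euA$.
\end{corollary}

\section{Base Fields and Witt Coordinates}

Eisenstein polynomials of degree $e$ depend on $e$ parameters. To
treat all $e$ together we use a single power series instead.

\subsection{Base Fields from Power Series}
Identify $W[[x]]/(p)$ with $A$ by $x\mapsto t$, and denote reduction
by a bar. For $\beta\in W[[x]]$ with $\bar\beta\neq0$, put
$$\varepsilon=p+x\beta,\qquad e=v(\bar\varepsilon).$$
By Weierstrass preparation, $\varepsilon$ is a unit times a unique
Eisenstein polynomial of degree $e$. Thus $W[[x]]/(\varepsilon)$ is
the ring of integers of a base field $K_\beta$ of degree $e$, with
prime element $x$.

We use Serre's formula in the following form \cite{Se2}. Let $L/K$ be
a totally ramified extension of $p$-adic fields with residue field
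$k$, of degree $h$ and different exponent $d$. Among the Eisenstein
polynomials of degree $h$ over $K$, the proportion that define a field
$K$-isomorphic to $L$ is
\begin{equation}\label{serre}
q^{-(d-h+1)}/\#\Aut(L/K).
\end{equation}

\begin{lemma}\label{random}
Let $K$ be a base field of degree $e$. The set of $\beta$ with
$K_\beta\cong K$ over $T$ has volume $(1-q^{-1})q^{1-e}\mu(K)$.
\end{lemma}
\begin{proof}
The set where $v(\bar\beta)=e-1$ has volume $(1-q^{-1})q^{1-e}$. By
\eqref{serre}, it is enough to show that on this set the Eisenstein
polynomial of $\varepsilon$ is uniformly distributed.

Let $\mathcal E$ consist of the series with constant term in
$pW^\times$ whose reduction has valuation $e$. Each is uniquely
$u(p+x\beta)$ with $u\in W^\times$, and in these coordinates the Haar
measure on $\mathcal E$ is proportional to the product measure. So we
may let $\varepsilon$ range over $\mathcal E$.

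Fix an Eisenstein polynomial $E$ of degree $e$, and let $l\geq2$. The
elements of $\mathcal E$ whose Eisenstein polynomial is congruent to
$E$ modulo $p^l$ form the set $E\cdot W[[x]]^\times+p^lW[[x]]$. The
ideal $(E,p^l)$ has index $q^{le}$, and $E$ is not a zero divisor
modulo $p^l$. So this set has volume $(1-q^{-1})q^{-le}$, which does
not depend on $E$.
\end{proof}

\subsection{Two Technical Lemmas}
Fix $m\geq1$ and let $C=W[[x]]/(p^m)$. Put $Q=p^{m-1}$ and
$Q_j=Q/p^j$ for $0\leq j<m$. In any ring, the class of
$p^j\alpha^{Q_j}$ modulo $p^m$ depends only on $\alpha$ modulo $p$. So
for $a\in A$ we may define $[a]_j=p^j\tilde a^{Q_j}\in C$, where
$\tilde a$ is any lift of $a$. With $D=\sum_jQ_j$, define
$$\theta:A^D\longrightarrow C,\qquad
\theta\bigl((a_{ji})\bigr)=\sum_{j=0}^{m-1}\sum_{i=0}^{Q_j-1}x^i[a_{ji}]_j.$$
This is a form of Greenberg's construction \cite{Gr} over an imperfect
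base; compare \cite{Sc,BS}. Directly from the definition, for
$\lambda\in C$,
\begin{equation}\label{scale}
\lambda^Q\,\theta\bigl((a_{ji})\bigr)=\theta\bigl((\bar\lambda^{p^j}a_{ji})\bigr).
\end{equation}

\begin{lemma}\label{witt}
The map $\theta$ is a measure preserving homeomorphism. Given
$g\in\bZ[x,Z_1,\dots,Z_h]$, one can compute polynomials $g_{ji}$ over
$\bF_p[t]$ in $hD$ variables, independent of $q$, such that
$$g(x,\theta(a_1),\dots,\theta(a_h))=\theta\bigl((g_{ji}(a_1,\dots,a_h))\bigr)
\qquad\mbox{for all }a_1,\dots,a_h\in A^D.$$
\end{lemma}
\begin{proof}
Identify $p^jC/p^{j+1}C$ with $A$. The $j$th inner sum in $\theta$
lies in $p^jC$ and has image $\sum_it^ia_{ji}^{Q_j}$ in $A$. Since $k$
is perfect, this expression defines an isomorphism of compact groups
$A^{Q_j}\to A$. The inner sums therefore provide continuous sections
of the maps $p^jC\to p^jC/p^{j+1}C$. A continuous section identifies
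the Haar measure on an extension of compact groups with the product
measure, and the first statement follows.

For the second, let $\mathbf X$ be a set of $hD$ variables. For
$\phi\in\bF_p[t,\mathbf X]$ define $[\phi]_j\in(\bZ/p^m)[x,\mathbf X]$
as before, and put $[\phi]_j=0$ for $j\geq m$. Let $I_j$ be the set of
finite sums of elements $x^i[\phi]_l$ with $i\geq0$ and $l\geq j$. It
is an additive group, because $p^m=0$. We have
\begin{gather*}
[\phi]_j[\chi]_l=[\phi^{p^l}\chi^{p^j}]_{j+l},\qquad
x^{Q_j}[\phi]_j=[t\phi]_j,\\
[\phi]_j+[\chi]_j\equiv[\phi+\chi]_j\bmod I_{j+1}.
\end{gather*}
The last relation comes from Witt's identity
$X^{p^r}+Y^{p^r}=\sum_{l\leq r}p^lS_l(X,Y)^{p^{r-l}}$, in which
$S_l\in\bZ[X,Y]$ and $S_0=X+Y$.

By the first relation $I_0$ is a ring. It contains $x$ and the $h$
generic values of $\theta$, so it contains the value of $g$ at them.
By the other two relations, each element of $I_j$ is congruent modulo
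$I_{j+1}$ to some $\sum_{i<Q_j}x^i[\phi_i]_j$. Apply this for
$j=0,\dots,m-1$ in turn to obtain the $g_{ji}$, and then specialize
$\mathbf X$ to lifts of the coordinates of $a_1,\dots,a_h$.
\end{proof}

The {\em coordinates} of a point $z\in W[[x]]^h$ are the tuple
$a=\theta^{-1}(z\bmod p^m)\in A^{hD}$. Call a partial function $\Psi$
from $W[[x]]^h$ to some $\bN^l$ {\em valuative} if there are a tuple
$f$ of nonzero polynomials over $\bF_p[t]$ and a semilinear function
$\psi$ such that
$$\Psi(z)=\psi(v(f(a)))\qquad\mbox{whenever no $f_j(a)$ is zero.}$$
This is to include that one side is defined exactly when the other
is. A semilinear function of finitely many valuative functions is
valuative. In all that follows, $f$ and $\psi$ are found effectively
and do not depend on $q$.

The next lemma is the main point. Divisibility by $\varepsilon$, whose
degree is unbounded, amounts to a fixed finite list of linear
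inequalities.

\begin{lemma}\label{key}
Let $g\in\bZ[x,Z_0,\dots,Z_h]$. Then $e$ and
$\min\{v_{K_\beta}(g(x,\beta,z)),me\}$ are valuative functions of
$(\beta,z)\in W[[x]]^{h+1}$.
\end{lemma}
\begin{proof}
The series $\bar\varepsilon=t\bar\beta$ is a nonzero polynomial in the
coordinates of $\beta$, and $e$ is its valuation. Assume it does not
vanish. Then $\varepsilon$ is not a zero divisor in $C$, since it is
not one on any $p^jC/p^{j+1}C$.

Write $K=K_\beta$ and $g=g(x,\beta,z)$. By Lemma \ref{witt}, for each
$0\leq l_0<Q$ there are polynomials $f_{l_0ji}$ with
$x^{l_0}\varepsilon^{Q-1}g=\theta((f_{l_0ji}(a)))$ in $C$. For
$l=Ql_1+l_0\geq0$ we find
\begin{align*}
v_K(g)+l\geq me
&\iff x^lg\in\varepsilon C\\
&\iff (x^{l_1})^Q\cdot x^{l_0}\varepsilon^{Q-1}g\in\varepsilon^QC\\
&\iff p^jl_1+v(f_{l_0ji}(a))\geq p^je\quad\mbox{for all }j,i.
\end{align*}
The last step uses \eqref{scale} on both sides, and the bijectivity of
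$\theta$. A polynomial $f_{l_0ji}$ that is identically zero imposes no
condition and is discarded. What remains is a semilinear condition on
$l$, $e$ and the $v(f_{l_0ji}(a))$. The least $l\geq0$ that satisfies
it is $me-\min\{v_K(g),me\}$.
\end{proof}

\section{A Parameter Space for $G$-Extensions}

Put $\kappa=1+nv_p(n)$ and $m=2\kappa$. A {\em parameter} is a tuple
$$\bigl(\beta,\ (y_j)_{0\leq j<n},\ (z_{\sigma j})_{\sigma\neq1,\ 0\leq j<n}\bigr)$$
of elements of $W[[x]]$ with $\bar\beta\neq0$. It determines
$K=K_\beta$ and the following polynomials over $\euO_K$:
$$F(Z)=Z^n+x\sum_jy_jZ^j,\qquad z_\sigma(Z)=\sum_jz_{\sigma j}Z^j
\quad(\sigma\neq1),\qquad z_1(Z)=Z.$$
Suppose that $v_K(y_0)=0$. Then $F$ is Eisenstein, and
$\euO_K[Z]/(F)$ is the ring of integers of a totally ramified
extension $N/K$. Let $\pi$ be the class of $Z$. Call the parameter
{\em admissible} if $v_K(y_0)=0$ and, in $\euO_N$,
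\begin{align}
F(z_\sigma(\pi))&\equiv0\bmod p^m&&\mbox{for all }\sigma,\label{c1}\\
z_\tau(z_\sigma(\pi))&\equiv z_{\sigma\tau}(\pi)\bmod p^\kappa
&&\mbox{for all }\sigma,\tau,\label{c2}\\
z_\sigma(\pi)&\not\equiv\pi\bmod p^\kappa&&\mbox{for all }\sigma\neq1.\label{c3}
\end{align}

\subsection{Approximate Automorphisms}
The precision in these congruences does not depend on $e$. It suffices
because the different exponent $d=v_N(F'(\pi))$ satisfies
\begin{equation}\label{diff}
d\leq n-1+ne\,v_p(n)<\kappa ne
\end{equation}
by \cite[III\S6]{Se}.

\begin{lemma}\label{approx}
Fix $\beta$ and the $y_j$, with $v_K(y_0)=0$. A parameter is
admissible if and only if $N/K$ is Galois and there is an isomorphism
$G\cong\Gal(N/K)$ under which
$$v_N(z_\sigma(\pi)-\sigma\pi)\geq mne-d\qquad\mbox{for all }\sigma.$$
This isomorphism is unique, and $z_\sigma(\pi)\equiv\sigma\pi\bmod p^\kappa$.
\end{lemma}
\begin{proof}
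Let $z\in\euO_N$, and let $\pi'$ be a root of $F$ nearest to $z$ in an
algebraic closure. Then
$$v_N(F(z))=v_N(z-\pi')+\sum_{\pi''\neq\pi'}\min\{v_N(z-\pi'),v_N(\pi'-\pi'')\},$$
where $\pi''$ runs over the other roots. The sum is at most $d$, and
equals $d$ if $v_N(z-\pi')\geq d$. By \eqref{diff} we have
$mne-d>\kappa ne>d$. Hence $F(z)\equiv0\bmod p^m$ if and only if
$v_N(z-\pi')\geq mne-d$, and in that case $\pi'\in N$ by Krasner's
Lemma.

Distinct roots of $F$ are incongruent modulo $p^\kappa$, again by
\eqref{diff}. So \eqref{c1} says that for each $\sigma$ there is a
unique $s_\sigma\in\Aut(N/K)$ with
$v_N(z_\sigma(\pi)-s_\sigma\pi)\geq mne-d$. We then have
$s_\sigma s_\tau\pi\equiv z_\tau(s_\sigma\pi)\equiv
z_\tau(z_\sigma(\pi))\bmod p^\kappa$. Thus \eqref{c2} says that
$\sigma\mapsto s_\sigma$ is a homomorphism, and \eqref{c3} says that
it is injective.
\end{proof}

Each admissible parameter therefore determines a pair
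$(e,b)\in\cR_G$. Call this partial function $\Psi$, and let
$\Psi^{\rm free}$ be its restriction to the parameters for which
$\euO_N$ is free over $\euA$.

\begin{lemma}\label{volume}
With $\ell$ as in Theorem \ref{transfer},
$$\vol\Psi^{-1}(e,b)=\frac{(1-q^{-1})^2}{n}\,q^{-\ell(e,b)}\,\nu_G(e,b).$$
The same formula relates $\Psi^{\rm free}$ and $\nu_G^{\rm free}$.
\end{lemma}
\begin{proof}
Fix $\beta$, and note that $W[[x]]\to\euO_K$ carries Haar measure to
Haar measure. Fix a totally ramified Galois extension $N/K$ of degree
$n$ with $d=|b|+n-1$. By \eqref{serre}, the $(y_j)$ for which $F$ is
Eisenstein and defines $N$ have volume $(1-q^{-1})q^{-|b|}/n$.

For each such $F$, every isomorphism $G\cong\Gal(N/K)$ with break
function $b$ accounts for a set of $(z_{\sigma j})$ of volume
$q^{-(n-1)(mne-d)}$. By Lemma \ref{approx} these sets are disjoint,
and they exhaust the admissible choices with break function $b$. Now
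sum over $N$, and integrate over $\beta$ using Lemma \ref{random}. For
the second formula, restrict the sum over $N$.
\end{proof}

\subsection{Breaks and Associated Orders}
Freeness can also be detected by valuations. For a $G$-extension
$N/K$, let $\mathsf M$ be the $n^2\times n$ matrix whose columns are
the matrices of the $\sigma\in G$ in the basis $1,\pi,\dots,\pi^{n-1}$.
Let $\lambda$ be the least valuation of an $n\times n$ minor of
$\mathsf M$. For $\alpha=\sum_jV_j\pi^j$, let $\mathsf D(V)$ be the
determinant of the elements $\sigma\alpha$ in the same basis. It is a
polynomial in $V_0,\dots,V_{n-1}$ over $\euO_K$. Let $\delta$ be the
least valuation of its coefficients. Here all valuations are $v_K$.

\begin{lemma}\label{free}
We have $\lambda<\kappa e$, and $\euO_N$ is free over $\euA$ if and
only if $\delta=\lambda$.
\end{lemma}
\begin{proof}
The order $\euA$ is the saturation of $\euO_K[G]$ in
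$\mbox{End}_{\euO_K}(\euO_N)$. So $\lambda$ is the length of
$\euA/\euO_K[G]$. If $\sum c_\sigma\sigma\in\euA$, then its product
with $\tau^{-1}$ preserves $\euO_N$ and has trace $nc_\tau$ on
$N\cong K[G]$. Hence $n\euA\subseteq\euO_K[G]$, and
$\lambda\leq ne\,v_p(n)<\kappa e$.

If $\alpha\in\euO_N$ and $\mathsf D(V)\neq0$, then $v_K(\mathsf D(V))$
is the length of $\euO_N/\euO_K[G]\alpha$. This equals $\lambda$ plus
the length of $\euO_N/\euA\alpha$. So $\euO_N$ is free exactly when
the minimum of $v_K(\mathsf D(V))$ on $\euO_K^n$ is $\lambda$. That
minimum is $\delta$ once the residue field has more than $n$ elements.

An unramified extension of $K$, of degree $h$ say, changes neither
$\lambda$ nor $\delta$. It does not affect freeness either, since an
isomorphism $\euO_N^h\cong\euA^h$ implies $\euO_N\cong\euA$ by the
Krull-Schmidt Theorem. The result follows.
\end{proof}

\begin{lemma}\label{valuative}
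The functions $\Psi$ and $\Psi^{\rm free}$ are valuative.
\end{lemma}
\begin{proof}
Since $F$ is monic, each expression in \eqref{c1}--\eqref{c3} can be
written as $\sum_{j<n}g_j\pi^j$, where the $g_j$ are polynomials over
$\bZ[x]$ in the parameter. Its valuation is $\min_j(nv_K(g_j)+j)$. So
admissibility is a semilinear condition on $e$ and finitely many of
the functions in Lemma \ref{key}. For an admissible parameter,
$b(\sigma)+1\leq d<\kappa ne$, and therefore
$b(\sigma)+1=v_N(z_\sigma(\pi)-\pi)$. This is a semilinear function of
the same data. Thus $\Psi$ is valuative.

If we replace $\sigma\pi$ by $z_\sigma(\pi)$, the minors of
$\mathsf M$ and the coefficients of $\mathsf D$ become polynomials over
$\bZ[x]$ in the parameter, and they are unchanged modulo $p^\kappa$.
So $\lambda$ and $\min\{\delta,\kappa e\}$ are valuative. By Lemma
\ref{free} these decide freeness.
\end{proof}

\section{Class Two Extensions in Characteristic $p$}

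In this section $K=k((t))$ and $\partial=t\,d/dt$. An element of $K$
is {\em reduced} if it has no term $t^{-j}$ with $j>0$ divisible by
$p$. Every Artin-Schreier class has a reduced representative. If this
has a pole, the order of the pole is the break of the extension.

Given $a_i,a'_j,c_{ij}\in K$ for $1\leq i,j\leq s$, the equations
\begin{equation}\label{AS}
\xi_i^p-\xi_i=a_i,\qquad\eta_j^p-\eta_j=a'_j,\qquad
\zeta_{ij}^p-\zeta_{ij}=a_i\eta_j+c_{ij}
\end{equation}
define a homomorphism from the absolute Galois group of $K$ to $H_s$.
An automorphism with image $(\alpha,\alpha',\gamma)$ adds $\alpha_i$
to $\xi_i$, adds $\alpha'_j$ to $\eta_j$, and adds
$\xi_i\alpha'_j+\gamma_{ij}$ to $\zeta_{ij}$.

The elements with $\alpha=0$ and $\alpha'=0$ form the commutator
subgroup of $H_s$, which is central. Two homomorphisms that agree
modulo this subgroup differ by a homomorphism into it, that is, by a
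change of the $c_{ij}$. So every $H_s$-extension has the form
\eqref{AS} with all $a_i,a'_j,c_{ij}$ reduced. Conversely, \eqref{AS}
defines an $H_s$-extension as soon as $K(\xi,\eta)/K$ is totally
ramified of degree $p^{2s}$. Indeed the image of inertia then
generates the abelianization of the $p$-group $H_s$.

For $s\times s$ matrices write $\chi\cdot\gamma=\sum\chi_{ij}\gamma_{ij}$.
The letter $\chi$ will always denote a nonzero matrix over $\bF_p$.
For an $H_s$-extension, let $u_0$ be the largest upper break of
$K(\xi,\eta)/K$, and let $u_\chi$ be that of
$K(\xi,\eta,\chi\cdot\zeta)/K$. The largest upper break of the fixed
field of a normal subgroup $J$ is $\varphi(\max_{\sigma\notin J}b(\sigma))$.
So by \eqref{herbrand}, $|H_s|u_0$ and the $|H_s|u_\chi$ are
semilinear functions of $b$.

\subsection{The Largest Break}
Let $\Omega$ be the completion of an algebraic closure of $K$, with
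$v(t)=1$. For rational $r>0$, let $R_r$ be the ring of series
$\sum\lambda_jS^j$ over $\Omega$ that converge on the disc
$D_r=\{v(S)\geq r\}$. It is complete for the valuation
$v_r=\min_j(v(\lambda_j)+jr)$. The substitution $t\mapsto t(1+S)$
defines a homomorphism $\iota:K\to R_r$. The following criterion is
standard; compare \cite{De,AS}.

\begin{lemma}\label{disc}
Let $L/K$ be a nontrivial totally ramified Galois extension with
largest upper break $u$. Then $\iota$ extends to a homomorphism
$L\to R_r$ if and only if $r>u$.
\end{lemma}
\begin{proof}
Write $L=k((\pi))\subset\Omega$ and $t=\phi(\pi)$, and let $h=[L:K]$.
In $A[[X]]$, the series $\phi(X)-t$ is a unit times the minimal
polynomial $\prod_\sigma(X-\sigma\pi)$. So the extensions of $\iota$
correspond to the solutions $\Pi\in R_r$ of $\phi(\Pi)=t(1+S)$ with
$v_r(\Pi)=1/h$. After composing with an automorphism of $L$, we may
assume that $\Pi(0)=\pi$. Then $V=\Pi/\pi-1$ is a section over $D_r$,
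vanishing at $0$, of the map
$$\Phi(V)=\phi(\pi(1+V))/t-1.$$

Put $\omega_\sigma=\sigma\pi/\pi-1$. For $v(V)\geq0$ we have
$v(\Phi(V))=\sum_\sigma v(V-\omega_\sigma)$, and
$v(\omega_\sigma)=b(\sigma)/h$ for $\sigma\neq1$. So $\Phi$ maps
$D_\rho$ onto $D_{\varphi(h\rho)}$ for rational $\rho\geq0$. It is an
isomorphism between these discs if $h\rho>\max b$, and otherwise it is
not injective. A section as above maps $D_r$ onto some $D_\rho$, on
which $\Phi$ is then injective. Hence a section exists exactly when
$r>\varphi(\max b)=u$.
\end{proof}

The next formula is close to Abrashkin's description of ramification
in class two for odd $p$ (\cite{Ab}, see also \cite{GuS}), and to the
formula for the dihedral group of order $8$ in \cite{We}. We need only
its top range, where one short proof serves for all $p$.

\begin{lemma}\label{top}
Let an $H_s$-extension be given by \eqref{AS}, with the $c_{ij}$
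reduced and $v(a_i),v(a'_j)\geq-B$ for some $B>0$. Put
$g_\chi=\sum\chi_{ij}(\partial c_{ij}-a_i\partial a'_j)$. Then
$$\max\{u_\chi,3B/2\}=\max\{-v(g_\chi),3B/2\}.$$
\end{lemma}
\begin{proof}
Let $c=\sum\chi_{ij}c_{ij}$, and take a rational number
$r>r_0=\max\{3B/2,-v(c)/2\}$. Write $\Delta y=\iota(y)-y$. For
$y\in K$ we have $\Delta y=(\partial y)S+\cdots$, with all
coefficients of valuation at least $v(y)$. In particular
$v_r(\Delta a_i)$ and $v_r(\Delta a'_j)$ exceed $B/2$. So we may
extend $\iota$ to $K(\xi,\eta)$ by
$$\Delta\xi_i=-\sum_{l\geq0}(\Delta a_i)^{p^l},\qquad
\Delta\eta_j=-\sum_{l\geq0}(\Delta a'_j)^{p^l}.$$
Any other extension differs from this one by a Galois automorphism. So
by Lemma \ref{disc}, $r>u_\chi$ if and only if
\begin{equation}\label{solve}
Y^p-Y=\Delta c+\sum\chi_{ij}\bigl(\eta_j\Delta a_i+\Delta a_i\Delta\eta_j+a_i\Delta\eta_j\bigr)
\end{equation}
has a solution $Y\in R_r$.

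Terms with $v_r>0$ do not affect solvability. Since
$v(\eta_j)\geq-B/2$, these include $\eta_j\Delta a_i$ and
$\Delta a_i\Delta\eta_j$. They also include $a_i(\Delta a'_j)^{p^l}$
for $l\geq1$, and the terms of degree at least two in $S$ of
$a_i\Delta a'_j$ and of $\Delta c$. So we may replace the right side
of \eqref{solve} by $g_\chi S$. The formal solutions are then
$-\sum_l(g_\chi S)^{p^l}$ plus elements of $\bF_p$, and they lie in
$R_r$ exactly when $r>-v(g_\chi)$.

This proves that $\max\{u_\chi,r_0\}=\max\{-v(g_\chi),r_0\}$, which is
the claim if $r_0=3B/2$. Otherwise $-v(c)>3B$. Since $c$ is reduced,
we then have $-v(g_\chi)=-v(c)>r_0$, and so $u_\chi=-v(g_\chi)$.
\end{proof}

\subsection{Matrices of Small Rank}
The terms of $g_\chi$ with exponent prime to $p$ can be cancelled by a
choice of the $c_{ij}$. The others cannot, and they form a matrix of
rank less than $p$.

\begin{lemma}\label{rank}
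Let $P\geq2s$ be an integer and put $B=2p(P+1)$. Let
$\chi\mapsto w(\chi)$ be a function with values in $\{0,\dots,P\}$.
The following are equivalent.
\begin{enumerate}
\item There is an $s\times s$ matrix $\Gamma$ over $A$, of rank less
than $p$, with $\min\{v(\chi\cdot\Gamma),P\}=w(\chi)$ for all $\chi$.
\item There is an $H_s$-extension of $K$ with $u_0\leq B$ and
$$\max\{u_\chi,3B/2\}=2B-p-p\,w(\chi)\qquad\mbox{for all }\chi.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $2B-p-pP=3B/2$. Suppose that $v(a_i),v(a'_j)\geq-B$. Apart
from terms with exponent divisible by $p$, we can write
\begin{equation}\label{expand}
a_i=t^{-B}\sum_{l=1}^{p-1}\alpha_{il}(t^p)\,t^l,\qquad
a'_j=t^{-B}\sum_{l=1}^{p-1}\alpha'_{lj}(t^p)\,t^{p-l},
\end{equation}
with $\alpha_{il},\alpha'_{lj}\in A$. The terms of $a_i\partial a'_j$
with exponent divisible by $p$ add up to $t^{p-2B}\Gamma_{ij}(t^p)$,
where
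\begin{equation}\label{gram}
\Gamma_{ij}=-\sum_{l=1}^{p-1}l\,\alpha_{il}\alpha'_{lj}.
\end{equation}
Since $A$ is a principal ideal domain, the matrices \eqref{gram} are
exactly those of rank less than $p$.

Assume (2), and choose reduced data for the extension. Because
$u_0\leq B$, we have $v(a_i),v(a'_j)\geq-B$. The terms of $g_\chi$
with exponent divisible by $p$ add up to
$-t^{p-2B}(\chi\cdot\Gamma)(t^p)$. If $w(\chi)<P$, Lemma \ref{top}
gives $v(g_\chi)=p-2B+p\,w(\chi)$. This is divisible by $p$, so
$v(\chi\cdot\Gamma)=w(\chi)$. If $w(\chi)=P$, it gives
$v(g_\chi)\geq p-2B+pP$, so $v(\chi\cdot\Gamma)\geq P$. This proves (1).

Assume (1), and factor $\Gamma$ as in \eqref{gram}. Only $\Gamma$
modulo $t^P$ matters, so we may take the $\alpha_{il},\alpha'_{lj}$ to
be polynomials of degree less than $P$. The $2s$ elements
\eqref{expand} are then reduced, with all exponents below $-pP-2p$.
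Add to them the $2s$ monomials $t^{-1-pl}$, $0\leq l<2s$, one to
each. Since $P\geq2s$, this does not change $\Gamma$ modulo $t^P$.
Every nontrivial $\bF_p$-linear combination of the $a_i,a'_j$ is now
reduced and has a pole. So $K(\xi,\eta)/K$ is totally ramified of
degree $p^{2s}$, with $u_0\leq B$.

Finally choose reduced $c_{ij}$ such that $\partial c_{ij}$ is the sum
of the terms of $a_i\partial a'_j$ with exponent prime to $p$. Then
$g_\chi=-t^{p-2B}(\chi\cdot\Gamma)(t^p)$, and Lemma \ref{top} gives (2).
\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem \ref{transfer}]
By Lemma \ref{valuative} there are $f$ and $\psi$ with
$\Psi=\psi(v(f(a)))$ off the zeros of the $f_j$, where $a\in A^M$
denotes the coordinates of the parameter. These zeros have measure
zero. The map from parameters to coordinates preserves measure, by
Lemma \ref{witt}. So the volume formula is Lemma \ref{volume}.

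Every value of $\psi$ on $\cV(f)$ is a value of $\Psi$, and hence lies
in $\cR_G$. Conversely, if $(e,b)\in\cR_G$ then $\nu_G(e,b)>0$. The
volume formula then shows that $(e,b)\in\psi(\cV(f))$. The same
argument applies to $\Psi^{\rm free}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $f=(f_1,\dots,f_r)$ be given. Let $\mathcal M$ be the set of
monomials in $t,X_1,\dots,X_M$ of degree at most
$\max\{1,\deg f_1,\dots,\deg f_r\}$, and write
$f_j=\sum_{z\in\mathcal M}f_{j,z}z$ with $f_{j,z}\in\bF_p$. Let $I$ be
a set of $p-2$ further symbols. Index the rows and columns of our
matrices by $I\cup\mathcal M$, and let $s$ be the size of this set.
The indices $1$ and $t$ below are monomials.

For $w\in\bN^r$ and an integer $P>\max\{2s,w_1,\dots,w_r\}$, consider
the following conditions on a matrix $\Gamma$ over $A$. Congruences
are modulo $t^P$.
\begin{itemize}
\item[(a)] $\Gamma_{ii}$ is a unit for $i\in I\cup\{1\}$. Also
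$\Gamma_{ij}\equiv0$ if $i\neq j$ and $i$ or $j$ lies in $I$.
\item[(b)] $\Gamma_{yz}\equiv\Gamma_{y'z'}$ for
$y,z,y',z'\in\mathcal M$ with $yz=y'z'$.
\item[(c)] $v(\Gamma_{1t})=1$, and
$v(\sum_zf_{j,z}\Gamma_{1z})=w_j$ for all $j$.
\end{itemize}
We claim that $w\in\cV(f)$ if and only if some $\Gamma$ of rank less
than $p$ satisfies these conditions.

If $w=v(f(a))$, take the block diagonal matrix with the identity on
$I$ and the entries $y(t,a)z(t,a)$ on $\mathcal M$. Conversely, let
$\Gamma$ be given. For monomials $y,z\neq1$, its $p\times p$ minor on
the rows $I\cup\{1,y\}$ and the columns $I\cup\{1,z\}$ vanishes. By
(a) this gives $\Gamma_{11}\Gamma_{yz}\equiv\Gamma_{y1}\Gamma_{1z}$.
Put $\hat z=\Gamma_{1z}/\Gamma_{11}$. By (b), $\widehat{yz}\equiv\hat
y\hat z$ whenever $yz\in\mathcal M$. So (c) says that $\hat t$ is a
prime element of $A$ and that
$v(f_j(\hat t,\hat X_1,\dots,\hat X_M))=w_j$. Applying the continuous
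$k$-automorphism of $A$ that takes $\hat t$ to $t$, we find that
$w\in\cV(f)$. This proves the claim.

Each of (a)--(c) prescribes $\min\{v(\chi\cdot\Gamma),P\}$ for certain
fixed matrices $\chi$, the prescribed value being $0$, $1$, $P$ or
some $w_j$. By Lemma \ref{rank}, then, $w\in\cV(f)$ if and only if
there exist $b\in\cR^\flat_{H_s}$, an integer $P$ as above, and
integers $0\leq w(\chi)\leq P$ with the prescribed values, such that
the relations in Lemma \ref{rank}(2) hold. These conditions are
semilinear in $b$, $P$, the $w(\chi)$ and $w$. Thus $\cV(f)$ is
derived from $\cR^\flat_{H_s}$.

Together with Theorem \ref{transfer}, this shows that $\cR_G$ is
derived from some $\cR^\flat_{H_s}$, and that
$(2)\Rightarrow(3)\Rightarrow(1)$. Finally $(1)\Rightarrow(2)$ by
\eqref{deligne}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Igusa's method \cite{Ig}, in the form used in \cite{Dn,dSG},
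to the $f$ and $\psi$ of Theorem \ref{transfer}. Let $Y$ be given by
(R) for $g=tf_1\cdots f_r$, and view it as a scheme over $\bF_p[t]$.
By properness, each $a\in A^M$ with $g(a)\neq0$ lifts uniquely to an
$A$-point of $Y$.

These $A$-points reduce to finitely many points $\bar y\in Y(k)$. At
each of them, $t$ is a unit times a monomial in local coordinates.
Since $v(t)=1$, this monomial is a single coordinate. So we may choose
local coordinates $t,y_1,\dots,y_M$ in which each $f_j$ is a unit
times a monomial. So is the Jacobian determinant
$J=\det(\partial X_i/\partial y_j)$, because it does not vanish where
$g\neq0$.

The $A$-points that reduce to $\bar y$ correspond to all
$(y_1,\dots,y_M)\in(tA)^M$. On them $v(f)=\Lambda_{\bar y}(\mathbf l)$
and $v(J)=\lambda_{\bar y}(\mathbf l)$, where
$\mathbf l=(v(y_1),\dots,v(y_M))\in\bZ_{>0}^M$. Here
$\Lambda_{\bar y}$ and $\lambda_{\bar y}$ are affine linear maps with
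coefficients in $\bN$. Hence
$$\cV(f)=\bigcup_{\bar y}\Lambda_{\bar y}(\bZ_{>0}^M)$$
is semilinear. By Theorem \ref{transfer} and \eqref{deligne}, so are
$\cR_G$, $\cF_G$ and $\cR_G^\flat$.

The coefficients of $\Lambda_{\bar y}$ are multiplicities of divisors
on $Y$, and $Y$ does not depend on $q$. So only finitely many sets
occur as $q$ varies. To compute them, note that $Y$ is the blow-up of
an ideal, and that the properties in (R) can be tested for any given
blow-up. As in \cite{DS}, we may therefore find $Y$ by enumeration.
The points $\bar y$ are the $k$-points over $t=0$ at which $t$ is a
local coordinate, and they can be listed along with their
multiplicities. This proves (1).

For (2), the change of variables formula gives
$$\vol\{a:\psi(v(f(a)))=(e,b)\}=(1-q^{-1})^M\sum_{\bar y}\
\sum_{\psi(\Lambda_{\bar y}(\mathbf l))=(e,b)}
q^{-|\mathbf l|-\lambda_{\bar y}(\mathbf l)},$$
where $|\mathbf l|$ is the sum of the entries of $\mathbf l$. By
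Theorem \ref{transfer}, our series is therefore a constant times a
finite sum of series
$$\sum q^{\ell(e,b)-|\mathbf l|-\lambda_{\bar y}(\mathbf l)}\,
U^e\prod_{\sigma\neq1}U_\sigma^{b(\sigma)}.$$
Each is taken over the semilinear set of $(\mathbf l,e,b)$ with
$(e,b)=\psi(\Lambda_{\bar y}(\mathbf l))\in\mathcal S$.

Decompose this set into disjoint pieces $c_0+\bN c_1+\dots+\bN c_h$ as
in \S1.3. The exponent of $q$ is affine linear, so each piece
contributes a monomial term times a product of geometric series
$(1-q^j\mathbf U)^{-1}$, one for each of $c_1,\dots,c_h$. If
$\mathbf U=1$, then the corresponding vector $c_i$ has zero
$(e,b)$-part and nonzero $\mathbf l$-part. In that case $j<0$, and the
geometric series converges to a constant. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{HA}]
Let $\mathcal S$ be the semilinear set of pairs $(e,b)$ with a
nonintegral upper break. The projection of $\cR_G\cap\mathcal S$ to
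the $e$-axis is a semilinear subset of $\bN$, so it is eventually
periodic.

By \eqref{diff}, only finitely many $b$ occur with a given $e$. So in
the preceding proof, each monomial $\mathbf U\neq1$ involves the
variable $U$. We may therefore set every $U_\sigma=1$. This leaves a
rational function of $U$, whose coefficients are the mean numbers in
question. For the last statement use $\cF_G$ and $\nu_G^{\rm free}$,
with no condition on $(e,b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Abbes and T. Saito, {\em Ramification of local fields
with imperfect residue fields}, Amer. J. Math. {\bf 124} (2002).

\bibitem{Ab} V. Abrashkin, {\em Ramification filtration of the Galois
group of a local field}, Amer. Math. Soc. Transl. Ser. 2 {\bf 166} (1995).

\bibitem{BS} A. Bertapelle and T. Suzuki, {\em The relatively perfect
Greenberg transform and cycle class maps}, Manuscripta Math. (2024).

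\bibitem{CD} L. Capuano and I. Del Corso, {\em Upper ramification
jumps in abelian extensions of exponent $p$}, arXiv:1407.2496.

\bibitem{CH} R. Cluckers and I. Halupczok, {\em Integration of
functions of motivic exponential class, uniform in all non-archimedean
local fields of characteristic zero}, arXiv:1510.08250.

\bibitem{De} P. Deligne, {\em Les corps locaux de caract\'eristique
$p$, limites de corps locaux de caract\'eristique $0$},
Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem{Dn} J. Denef, {\em The rationality of the Poincar\'e series
associated to the $p$-adic points on a variety}, Invent. Math.
{\bf 77} (1984).

\bibitem{DS} J. Denef and H. Schoutens, {\em On the decidability of
the existential theory of $\bF_p[[t]]$}, Fields Inst. Commun.
{\bf 33} (2003).

\bibitem{dSG} M. du Sautoy and F. Grunewald, {\em Analytic properties
of zeta functions and subgroup growth}, Ann. of Math. {\bf 152} (2000).

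\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger, {\em Rational
sets in commutative monoids}, J. Algebra {\bf 13} (1969).

\bibitem{EH} G. G. Elder and J. J. Hooper, {\em On wild ramification
in quaternion extensions}, J. Th\'eor. Nombres Bordeaux {\bf 19} (2007).

\bibitem{EK} G. G. Elder and K. Keating, {\em A converse to the
Hasse-Arf theorem}, arXiv:2302.00222.

\bibitem{EK2} G. G. Elder and K. Keating, {\em Galois scaffolds for
$p$-extensions in characteristic $p$}, arXiv:2308.02775.

\bibitem{Fo} J.-M. Fontaine, {\em Groupes de ramification et
repr\'esentations d'Artin}, Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971).

\bibitem{GS} S. Ginsburg and E. H. Spanier, {\em Semigroups,
Presburger formulas, and languages}, Pacific J. Math. {\bf 16} (1966).

\bibitem{Gr} M. J. Greenberg, {\em Schemata over local rings}, Ann. of
Math. {\bf 73} (1961).

\bibitem{GuS} F. Gundlach and B. Seguin, {\em Counting two-step
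nilpotent wildly ramified extensions of function fields}, preprint, 2025.

\bibitem{Ig} J. Igusa, {\em An introduction to the theory of local
zeta functions}, Amer. Math. Soc., 2000.

\bibitem{KM} J. Kl\"uners and R. M\"uller, {\em Counting Frobenius
extensions over local function fields}, arXiv:2604.02152.

\bibitem{Ma} E. Maus, {\em On the jumps in the series of ramification
groups}, M\'em. Soc. Math. France {\bf 25} (1971).

\bibitem{Mi} H. Miki, {\em On the ramification numbers of cyclic
$p$-extensions over local fields}, J. Reine Angew. Math. {\bf 328} (1981).

\bibitem{OP} A. Obus and R. Pries, {\em Wild cyclic-by-tame
extensions}, arXiv:0807.4790.

\bibitem{PS} A. Perry and S. Schreieder, {\em Resolution of
singularities in large characteristic}, in Report on the first Jane
Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{Sc} C. Schoeller, {\em Groupes affines, commutatifs,
unipotents sur un corps non parfait}, Bull. Soc. Math. France
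{\bf 100} (1972).

\bibitem{Se} J.-P. Serre, {\em Local fields}, Springer, 1979.

\bibitem{Se2} J.-P. Serre, {\em Une ``formule de masse'' pour les
extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps
local}, C. R. Acad. Sci. Paris {\bf 286} (1978).

\bibitem{Ti} C. Tian, {\em Resolution of singularities in positive
characteristic: Frobenius-Hasse towers and exceptional-history
descent}, arXiv:2608.20066.

\bibitem{We} B. Weaver, {\em The local lifting problem for $D_4$},
arXiv:1706.03751.

\bibitem{Wy} B. F. Wyman, {\em Wildly ramified gamma extensions},
Amer. J. Math. {\bf 91} (1969).

\bibitem{Ya} T. Yasuda, {\em Open problems in the wild McKay
correspondence and related fields}, arXiv:2107.07073.

\end{thebibliography}

\end{document}
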